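\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand\R{\mathbb{R}}
\renewcommand\P{\mathbf{P}}
\newcommand\E{\mathbf{E}}
\newcommand\eps{\varepsilon}
\newcommand\ip[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}
\numberwithin{equation}{section}

\title{Dictionary learning at the sharp sample threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y=AX$, where $A$ is an invertible $n\times n$ matrix and $X$ is a random $n\times p$ matrix whose entries are nonzero with probability $\theta$. We consider the recovery of $A$ and $X$ from $Y$ for $1/n\lesssim\theta\lesssim 1/\sqrt n$. The sample bound $Cn\log^4 n$ of Luh and Vu was lowered to $Cn\log n$ by Adamczak and by B{\l}asiok and Nelson.

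We determine the threshold in this whole range, including its constant. Recovery is possible in polynomial time when $p\ge(1+\eps)n$ and $\theta p\ge\log n+2\log\log n+\omega(1)$. It is impossible when $p<n$ and, for random signs, when $\theta p\le\log n+2\log\log n-\omega(1)$. If $\theta n\ge\log^{14}n$, then even $n+(\theta n)^2\log^9n$ samples are enough. We also obtain the optimal form of the $l_1$ concentration theorem of Luh and Vu.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that we observe the product $Y=AX$ of an unknown invertible $n\times n$ matrix $A$ and an unknown sparse $n\times p$ matrix $X$. Dictionary learning asks for both factors. The columns of $A$ are the atoms of a dictionary, and each column of $Y$ is a sample made of a few atoms. The atoms can only be determined up to order and scale, and recovery is always meant in this sense. We want to know how many samples are needed.

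We use the Bernoulli-subgaussian model of Spielman, Wang and Wright \cite{SWW}. The entries of $X$ are $X_{ij}=\chi_{ij}\xi_{ij}$, where all factors are independent, the $\chi_{ij}$ are indicators with mean $\theta$, and the $\xi_{ij}$ are copies of a variable $\xi$. We assume
\begin{equation}\label{model}
\E\xi=0,\quad \E|\xi|=1,\quad \P(\xi=0)=0,\quad \E e^{\xi^2/B^2}\le2,\qquad \frac1{Kn}\le\theta\le\frac K{\sqrt n}.
\end{equation}
Here $B$ and $K$ are arbitrary constants, and the law of $\xi$ may depend on $n$. The model of \cite{SWW,LV} takes this form after one rescales $\xi$ and absorbs its atom at zero into $\theta$. An algorithm is \emph{efficient} if it uses polynomially many random choices, arithmetic operations and linear programs. It is given $\theta$ and the constants, but not the law of $\xi$. We write whp for ``with probability $1-o(1)$'', and logarithms are natural.

The algorithm ER-SpUD of \cite{SWW} was shown there to work for $p\ge Cn^2\log^2n$, and the bound $Cn\log n$ was conjectured. Luh and Vu \cite{LV} obtained $Cn\log^4n$ from a concentration theorem for $\|X^Tv\|_1$. For general $\xi$ their recovery statement needs a small change in the algorithm; see \cite{BN}. The conjecture was then proved, for the modified algorithm, in two independent papers.

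\begin{theorem}[Adamczak \cite{Ad}; B{\l}asiok and Nelson \cite{BN}]
There are constants $C,\alpha>0$ such that, for $2/n\le\theta\le\alpha/\sqrt n$ and $p\ge Cn\log n$, whp one can recover $A$ and $X$ efficiently.
\end{theorem}

This has the right order when $\theta$ is of order $1/n$. Methods that allow denser $X$, such as \cite{SQW}, use many more samples. Our main result gives the threshold for every $\theta$ in \eqref{model}.

\begin{theorem}\label{main}
Fix $\eps>0$. If
\[
p\ge(1+\eps)n\qquad\text{and}\qquad \theta p-\log n-2\log\log n\to\infty,
\]
then for every invertible $A$, whp one can recover $A$ and $X$ efficiently.
\end{theorem}

The second condition guarantees that every atom is used at least three times. For the converse, call recovery \emph{impossible} if, for a suitable random invertible $A$, every estimator succeeds with probability $o(1)$, whatever its running time.

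\begin{theorem}\label{lower}
Recovery is impossible if $p<n$, and also if $\theta p-\log n\to-\infty$. For Rademacher $\xi$, it is impossible if $\theta p-\log n-2\log\log n\to-\infty$.
\end{theorem}

Thus, for every $\xi$, efficient and unrestricted recovery have the same sharp threshold
\[
p=(1+o(1))\max\{n,\ \theta^{-1}\log n\}.
\]
Where the first term dominates, we can go further and replace $\eps n$ by a much smaller excess.

\begin{theorem}\label{square}
For each $\delta>0$ there is $C$ with the following property. If $\theta n\ge C\log n$ and
\[
p\ge n+(\theta n)^2\log^9n+n^\delta,
\]
then for every invertible $A$, whp one can recover $A$ and $X$ efficiently. The term $n^\delta$ can be omitted if $\theta n\ge\log^{14}n$.
\end{theorem}

For instance, if a sample uses about $n^{1/10}$ atoms, then $n+n^{1/5}\log^9n$ samples are enough.

Finally, we return to concentration. Put $\mu_v:=\E\|X^Tv\|_1$. It is shown in \cite{LV} that $\|X^Tv\|_1$ is close to $\mu_v$ for all $v$ at once if $p\ge Cn\log^4n$, and \cite{Ad,BN} reduce this to $Cn\log n$.

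\begin{theorem}\label{conc}
The following hold for all $0<\theta\le1$.
\begin{enumerate}
\item[(a)] If $\theta p\ge\log n$, then whp, for all $v\in\R^n$,
\[
\big|\|X^Tv\|_1-\mu_v\big|\le C\Big(\sqrt{\frac np}+\sqrt{\frac{\log n}{\theta p}}\Big)\mu_v .
\]
\item[(b)] For each $\eps>0$ there are $c_\eps,C_\eps>0$ such that, if $p\ge(1+\eps)n$ and $\theta p\ge C_\eps\log n$, then whp $\|X^Tv\|_1\ge c_\eps\mu_v$ for all $v\in\R^n$.
\end{enumerate}
\end{theorem}

So a small constant relative error needs $p\ge C(n+\theta^{-1}\log n)$. This order is optimal, since for $p<n$ or $\theta p\le\frac12\log n$ the matrix $X^T$ whp has a nontrivial kernel.

Section \ref{ideas} explains the method and fixes notation. Theorem \ref{conc} is proved in Section \ref{secconc}. Section \ref{secalg} gives the algorithms and proves Theorem \ref{main}. Sections \ref{secsquare} and \ref{seclower} prove Theorems \ref{square} and \ref{lower}.

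\section{The main ideas and lemmas}\label{ideas}

\subsection{The standard linear program}
The matrices $X$ and $Y$ have the same row space $V\subset\R^p$. Following \cite{SWW}, we look for the rows of $X$ as the sparsest vectors in $V$. ER-SpUD minimizes $\|s\|_1$ over $s\in V$ with $s_a+s_{a'}=1$. This returns row $i$ when that row dominates the two columns $a,a'$.

When $p$ is close to $n$, such columns need not exist. A row may have only small entries, while every column in its support contains a large entry of some other row. Better concentration does not remove this obstacle, so we change the algorithm.

\subsection{New ingredients}
For very sparse $X$, we guess many \emph{zeros} of the target row, as in Prange's information set decoding \cite{Pr}. A random set of order $\theta^{-1}\log n$ columns misses the support of that row with inverse polynomial probability. Forcing $s$ to vanish on this set either excludes the competing rows or makes them expensive.

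For denser $X$, we allow the competitors into the solution. A penalized linear program returns an exact combination of the target and $O(\log n)$ other rows. Two such combinations have only the target in common, and intersecting their supports isolates it.

For Theorem \ref{square}, the uniform estimate of Theorem \ref{conc}(b) is not available. We replace it by entrywise bounds for the orthogonal projection onto $\ker X$.

\subsection{Notation and tail bounds}
Put $k:=\theta p$ and $m:=p-n$. The rows of $X$ are $X_1,\dots,X_n$, their supports are $S_1,\dots,S_n$, and the columns are $x_1,\dots,x_p$. Row $l$ \emph{meets} column $j$ if $X_{lj}\ne0$. We write $w_S$ for the restriction of $w$ to $S$, and $\|w\|_0$ for the size of its support. By \eqref{model} and the Paley--Zygmund inequality, $1\le\E\xi^2\le B^2$, and both $\P(\xi\ge1/4)$ and $\P(\xi\le-1/4)$ are at least $1/(16B^2)$.

The letters $c,C$ denote positive constants, which may depend on $B,K,\eps,\delta$, and $n$ is always large. The constant $C_1$ in the hypothesis $k\ge C_1\log n$ is chosen last. An event is \emph{likely} if it fails with probability at most $n^{-D}$, where the fixed exponent $D$ can be made as large as needed by adjusting the constants. Thus we may intersect polynomially many likely events.

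We use two standard tail bounds. By Bernstein's inequality, for fixed $y\in\R^p$ it is likely that
\begin{equation}\label{bern}
|\ip{X_l}{y}|\le C\big(\sqrt{\theta\log n}\,\|y\|_2+\|y\|_\infty\log n\big).
\end{equation}
The same proof gives the bound $Ch(\sqrt{k\log n}+\log n)$ if each $y_a$ depends on the preceding entries of $X_l$ and $|y_a|\le h$.

Next, let $W_j\in[0,h]$ be an adapted sequence. For $u\ge\mu$, Chernoff's method gives
\begin{equation}\label{cher}
\P\Big(\sum W_j\ge u,\ \sum\E(W_j\mid\text{past})\le\mu\Big)\le(e\mu/u)^{u/h}.
\end{equation}
So, when the conditional means add up to at most $\mu$, the sum is likely to be at most $C(\mu+h\log n)$. It is likely to be at most $Ch$ if $\mu\le hn^{-c}$. We also apply \eqref{cher} to nonnegative terms that are only likely to be at most $h$, by truncating them.

The next lemma is immediate from the inequalities of Chernoff and Bernstein; for the last claim note that $p\theta^2\le2K^2$. We will use it without further reference.

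\begin{lemma}\label{basic}
If $n\le p\le2n$ and $k\ge C_1\log n$, the following are likely. All entries of $X$ have modulus at most $C\sqrt{\log n}$. Every row and column has at most $2k$ nonzero entries, and at least $ck$ entries of modulus at least $1/4$. We have $k/2\le\|X_l\|_1\le2k$ and $\|x_j\|_2^2\le Ck$ for all $l,j$. Any two rows share at most $\log n$ columns.
\end{lemma}

\section{Proof of Theorem \ref{conc}}\label{secconc}

\subsection{The size of the mean}
Consider the pair of dual norms
\[
N(v):=\inf_{v=v'+v''}\big(k\|v'\|_1+\sqrt{kp}\,\|v''\|_2\big),\qquad
N^*(b)=\max\Big\{\frac{\|b\|_\infty}k,\frac{\|b\|_2}{\sqrt{kp}}\Big\}.
\]
The following estimate is of the classical Rosenthal type.

\begin{lemma}\label{mean}
We have $N(v)/4\le\mu_v\le BN(v)$.
\end{lemma}

\begin{proof}
The upper bound follows from $\mu_{v'}\le k\|v'\|_1$ and $\mu_{v''}\le B\sqrt{kp}\|v''\|_2$. For the lower bound, symmetrization, Jensen's inequality in $|\xi_{l1}|$, and Khintchine's inequality give
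\[
\mu_v\ge\frac p{2\sqrt2}\,\E\Big(\sum_l\chi_{l1}v_l^2\Big)^{1/2}.
\]
Choose $b$ with $N^*(b)\le1$ and $\ip bv=N(v)$. Put $\omega_l=|b_l|/k$ and $G=\sum_l\chi_{l1}\omega_l^2$. Then $\omega_l\le1$ and $\E G\le1$, so $\E(G\mid\chi_{l1}=1)\le2$. By the inequalities of Cauchy--Schwarz and Jensen, the expectation in the display is at least
\[
\sum_{l:\,\omega_l>0}\theta|v_l|\omega_l\,\E(G^{-1/2}\mid\chi_{l1}=1)\ge\frac{N(v)}{\sqrt2\,p}.\qedhere
\]
\end{proof}

\subsection{Bounding the deviation}
We follow Adamczak's use of the contraction principle \cite{Ad}, with a different unit ball.

\begin{lemma}\label{dev}
If $k\ge\log n$, then whp, for all decompositions $v=v'+v''$,
\[
\big|\|X^Tv\|_1-\mu_v\big|\le C\big(\sqrt{k\log n}\,\|v'\|_1+\sqrt{kn}\,\|v''\|_2\big).
\]
\end{lemma}

\begin{proof}
Let $W$ be the supremum of the left side over all $v',v''$ for which the bracket on the right is at most $1$. Let $g=\sum_j\eps_jx_j$, with independent random signs $\eps_j$, and put
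\[
H=\max\big\{\|g\|_\infty/\sqrt{k\log n},\ \|g\|_2/\sqrt{kn}\big\}.
\]
Symmetrization and contraction \cite[Lemma 6.3 and Theorem 4.12]{LT} give $\E F(W)\le\E F(4H)$ for every convex nondecreasing $F$.

The coordinates of $g$ are independent, with $\E g_l^2\le B^2k$ and $\E g_l^4\le Ck^2$. Hence $\|g\|_2^2/(kn)$ has bounded mean and variance $O(1/n)$. Bernstein's inequality gives $\P(|g_l|\ge u\sqrt{k\log n})\le2n^{-cu}$ for $u\ge1$. Therefore $\E(4H-a)_+=o(1)$ for a large constant $a$. Taking $F(x)=(x-a)_+$, we get $\P(W\ge a+1)=o(1)$.
\end{proof}

Part (a) follows from the two lemmas. They also show that, for $p\ge n$ and $k\ge\log n$, whp
\begin{equation}\label{upper}
\|X^Tv\|_1\le C_0N(v)\qquad\text{for all }v,
\end{equation}
where $C_0$ depends only on $B$.

\subsection{The lower bound}
For part (b) we separate nearly sparse vectors from spread ones, as is done for dense matrices in \cite{LPRTV,RV}. Let $h$ be a small constant, depending on $\eps$. In this subsection $C$ does not depend on $h$. Put $r=\lceil h^{-2}\theta^{-1}\rceil=o(p)$. Split $v=v'+v''$, where $v'$ keeps the $r$ coordinates of largest modulus (all of them if $r\ge n$). Set
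\[
\alpha=k\|v'\|_1,\qquad\beta=\sqrt{kp}\,\|v''\|_2.
\]
It is enough to show $\|X^Tv\|_1\ge c_\eps(\alpha+\beta)$.

Testing against $b=(hk/\sqrt2)\sgn(v')$ shows that $N(v')\ge h\alpha/\sqrt2$. By Lemmas \ref{mean} and \ref{dev}, $\|X^Tv'\|_1\ge h\alpha/6$ if $C_\eps$ is large. If $\beta\le h\alpha/(12C_0)$, then \eqref{upper} gives $\|X^Tv\|_1\ge h\alpha/12$, which suffices.

Otherwise, normalize so that $\|v''\|_2=1$. Then
\begin{equation}\label{spread}
\alpha\le Ch^{-1}\sqrt{kp},\qquad\|v''\|_\infty\le\|v'\|_1/r\le Ch\sqrt\theta .
\end{equation}
Let $\mathcal D$ be the set of all such vectors, and fix $v\in\mathcal D$. The variable $\ip{x_j}{v''}$ has variance at least $\theta$ and is independent of $\ip{x_j}{v'}$. By \eqref{spread} and the Berry--Esseen theorem, $\P(|\ip{x_j}v|\le uh\sqrt\theta)\le C(u+1)h$ for all $u\ge0$. Thus $\E\exp(-|\ip{x_j}v|/(h\sqrt\theta))\le Ch$. Since $\sqrt{kp}=p\sqrt\theta$, Markov's inequality gives
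\begin{equation}\label{small}
\P\big(\|X^Tv\|_1\le(1+4C_0)h\sqrt{kp}\big)\le(Ch)^p .
\end{equation}

Cover the vectors $v''$ by $(3/h)^n$ Euclidean balls of radius $h$. For each possible support, cover the vectors $v'$ by $(C/h^2)^r$ balls of radius $h\sqrt{kp}/k$ in $l_1$. Choosing a point of $\mathcal D$ in each product of two balls that contains one, we obtain a $4h\sqrt{kp}$-net of $\mathcal D$ in the norm $N$. Its size is at most $(6/h)^ne^{o(p)}$.

By \eqref{small}, the probability that some point of the net satisfies the inequality there is at most $(Ch^{\eps/(1+\eps)})^p$. This is $o(1)$ for small $h$. By \eqref{upper}, whp $\|X^Tv\|_1\ge h\sqrt{kp}=h\beta$ on all of $\mathcal D$. As $\alpha\le C\beta/h$, the proof is complete. \qed

\medskip
We will use part (b) in the dual form
\begin{equation}\label{dual}
|\ip bv|\le CN^*(b)\,\|X^Tv\|_1\qquad\text{for all }b,v\in\R^n.
\end{equation}

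\section{The algorithms and the proof of Theorem \ref{main}}\label{secalg}

Assume $\eps\le1/2$. We keep at most $\max\{\lceil(1+\eps)n\rceil,\lceil2\theta^{-1}\log n\rceil\}$ samples; once $A$ is known, the other columns of $X$ are read from $A^{-1}Y$. So either $k\le3\log n$ or $p\le2n$.

Each algorithm below produces a list of vectors in $V$. We then apply the greedy step of \cite{SWW}: scan the list in order of increasing $\|s\|_0$, and keep each vector that is not in the span of those already kept.

\subsection{The sparsest vectors}
We first show that the greedy step succeeds whenever the list contains a nonzero multiple of each row. In this subsection we assume only that $p>n$ and $k-\log n-2\log\log n\to\infty$. Call row $l$ \emph{light} if $|S_l|\le k/100$, and \emph{heavy} otherwise.

\begin{lemma}\label{graph}
For a small constant $\eta_0>0$, whp the following hold.
\begin{enumerate}
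\item[(i)] We have $3\le|S_l|\le6k$ for all $l$.
\item[(ii)] The light rows have disjoint supports, and each heavy row has at most one nonzero entry in their union.
\item[(iii)] If $J$ is a set of at most $2\eta_0/\theta$ rows, then at most $k|J|/500$ of their nonzero entries lie in columns met by two or more rows of $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Chernoff's bound, $\P(|S_l|\ge6k)\le2^{-6k}$, and a row is light with probability at most $e^{-0.9k}$. For $k\ge2\log n$ this proves (i) and (ii).

Otherwise $\theta\le2\log n/n$. The expected number of rows with $|S_l|\le2$ is $O(nk^2e^{-k})=o(1)$. The expected number of intersecting pairs of light rows is $O(n^2p\theta^2n^{-1.8})=o(1)$. Whp the supports of the light rows cover at most $n^{0.2}$ columns. Conditioning on the other rows, we see that the second claim of (ii) fails with probability at most $o(1)+n(n^{0.2}\theta)^2=o(1)$.

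For (iii), let $W_j$ count the rows of $J$ that meet column $j$. The number in question is at most $2\sum_j(W_j-1)_+$. Take $a=4000$ and $2\eta_0=e^{-2a}$. Then $\E e^{a(W_j-1)_+}\le1+e^{2a}(\theta|J|)^2\le e^{\theta|J|}$. So $J$ violates (iii) with probability at most $e^{k|J|-4k|J|}\le n^{-3|J|}$, and we sum over $J$.
\end{proof}

\begin{lemma}\label{dense}
Let $\rho=\eta_0/128$. Suppose that $m\to\infty$, and that whp the first $n+\lfloor m/2\rfloor$ columns of $X$ have rank at least $n-\rho m$. Let $1\le d\le p$ be an integer with $d\log(ep/d)\le\rho m$. Then whp $\|X^Tv\|_0>d$ for all $v$ with $\|v\|_0\ge\eta_0/\theta$.
\end{lemma}

\begin{proof}
For a fixed such $v$, we have $\P(\ip{x_j}v\ne0)\ge\eta_0/2$. To see this, choose $\lceil\eta_0/\theta\rceil$ coordinates in its support and condition on the other entries of $x_j$. If they contribute a nonzero sum, ask that all chosen entries vanish. If not, ask that exactly one is nonzero.

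Condition on the first $n+\lfloor m/2\rfloor$ columns, and fix a set $F$ of $d\le\rho m$ columns. The vectors orthogonal to the exposed columns outside $F$ form a space of dimension at most $2\rho m$. Expose the remaining columns outside $F$, of which there are at least $m/4$. As long as the space contains some $v$ with $\|v\|_0\ge\eta_0/\theta$, each new column lowers its dimension with probability at least $\eta_0/2$. By Chernoff's bound, such a vector survives to the end with probability at most $e^{-2\rho m}$. There are at most $e^{\rho m}$ sets $F$.
\end{proof}

If $p\ge(1+\eps)n$, the rank hypothesis holds. This is trivial for $\rho m\ge n$. Otherwise put $r=\rho m/2$, so that $\theta r\ge ck\to\infty$, and expose the first $n$ columns in turn. While their orthogonal complement has dimension at least $r$, it contains a vector with at least $r$ nonzero coordinates. By the Kolmogorov--Rogozin inequality \cite{Ro}, the next column is orthogonal to that vector with probability $O(1/\sqrt{\theta r})=o(1)$. So whp the final dimension is at most $r+o(n)\le\rho m$. In this case we may take $d=\lfloor\rho'p\rfloor\ge6k$, for a constant $\rho'>0$.

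\begin{lemma}\label{greedy}
Assume the conclusions of Lemmas \ref{graph} and \ref{dense}, with $d\ge6k$. If $\|v\|_0\ge2$, then $\|X^Tv\|_0>|S_l|$ for every $l\in\supp v$. Consequently, from any list in $V$ containing a nonzero multiple of each row, the greedy step selects exactly the rows of $X$, up to order and scale.
\end{lemma}

\begin{proof}
Let $J$ be the set of heavy rows in $\supp v$. If $|J|\ge\eta_0/\theta$, apply Lemma \ref{dense}. If $2\le|J|<\eta_0/\theta$, count the columns that meet exactly one row of $J$ and no light row. This gives
\[
\|X^Tv\|_0-\max_{l\in J}|S_l|\ge\frac{(|J|-1)k}{100}-\frac{k|J|}{500}-|J|>0 .
\]
If $J=\{i\}$, then (i) and (ii) give $\|X^Tv\|_0\ge|S_i|-1+2$. If $J$ is empty, the supports are disjoint and the claim is clear.

It follows that the rows are independent, and that every other direction in $V$ is spanned by strictly sparser rows. By induction along the list, the greedy step rejects every such direction.
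\end{proof}

The selected rows determine $A$ by a linear system. It remains to construct the list, and we distinguish three ranges. The first two use the same algorithm.

\begin{algo}[Guessing zeros, with parameter $\pi$]\label{zeros}
Repeat the following $n^C$ times. Put each column in a set $Z$, independently with probability $\pi$. For each $a\in[p]$, add to the list a solution, if there is one, of
\begin{equation}\label{lp}
\text{minimize }\|s\|_1\quad\text{subject to}\quad s\in V,\ s_Z=0,\ s_a=1 .
\end{equation}
\end{algo}

For a typical $X$, it suffices to show that each row is found in one round with inverse polynomial probability.

\subsection{Very sparse matrices: $k\le C_1\log n$}
Take $\pi=1-\gamma$, where $\gamma=\min\{\rho'/4,e^{-600}\}$. Fix $i$ and condition on $Z\cap S_i=\emptyset$. This event has probability at least $\gamma^{6k}\ge n^{-C}$.

Let $J$ be a nonempty set of fewer than $\eta_0/\theta$ heavy rows, with $i\notin J$. Apply Lemma \ref{graph} to $J\cup\{i\}$. The number of columns that meet exactly one row of $J$, and neither row $i$ nor a light row, is at least
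\[
\frac{k|J|}{100}-\frac{k(|J|+1)}{500}-|J|\ge\frac{k|J|}{200}.
\]
The set $Z$ misses all of them with probability at most $n^{-3|J|}$. So whp $Z$ contains such a column for every $J$. Also, whp $|Z^c|\le2\gamma p+6k\le d$. At most one light row other than $i$ intersects $S_i$. If there is one, then with probability at least $1-\gamma$ the set $Z$ contains a column in its support.

Assume these events, and let $s=X^Tv$ vanish on $Z$. The first two events and Lemma \ref{dense} show that $\supp v$ contains no heavy row other than $i$. The third then excludes the light row intersecting $S_i$. Thus $s$ is a multiple of $X_i$ plus a vector vanishing on $S_i$. For $a\in S_i$, the unique solution of \eqref{lp} is therefore $X_i/X_{ia}$.

\subsection{The intermediate range: $k\ge C_1\log n$ and $\theta n<\log^{14}n$}\label{mid}
Let $L_i$ be the set of rows other than $i$ that intersect $S_i$. Let $L^a$ be the set of rows that do not meet column $a$, but share a column with a row that does. Apart from $n\le p\le2n$, we use only the following property.

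\medskip\noindent
\textbf{(P1)} For each $L$ of the form $L_i$ or $L^a$, and all $v$, we have $k\|v_L\|_1\le C_2\|X^Tv\|_1$.
\medskip

When $p\ge(1+\eps)n$, this follows from \eqref{dual} with $b=k\sgn(v_L)$, because $|L|\le8k^3\le1/\theta$. The constant $C_2$ does not depend on $C_1$.

Whp, for every row $l$ and column $a$, at most two columns of $S_l\setminus\{a\}$ are met by other rows that meet $a$. Indeed, those rows cover at most $4k^2$ columns, and $np(4k^2\theta)^3=o(1)$. In particular, two rows share at most three columns.

Take $\pi=\beta/k$ with $\beta=C_3\log n$, where $C_3$ is large and $C_1\ge2C_3$. Fix $i$ and a column $a$ with $|X_{ia}|\ge1/4$. Condition on $Z\cap S_i=\emptyset$, which has probability at least $(1-\pi)^{2k}\ge e^{-4\beta}$.

Let $R$ be the set of rows other than $i$ that meet $a$. For $l\in R$, let $Z_l$ consist of those $j\in Z$ such that $|X_{lj}|\ge1/4$ and no other row of $R$ meets $j$. At least $ck-3$ columns outside $S_i$ are eligible. So whp $|Z_l|\ge c\beta$ for all $l\in R$.

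Let $w=X^Tv$, with $v_i=0$ and $w_Z=0$. By (P1) for $L_i$,
\begin{equation}\label{mid1}
\|w_{S_i}\|_1\le C\sqrt{\log n}\,\|v_{L_i}\|_1\le\|w\|_1/4 .
\end{equation}
The next step is in the spirit of the null space property of expanders \cite{BGIKS}. For $j\in Z_l$, the equation $w_j=0$ gives $|v_l|/4\le\sum_{l'\in L^a}|X_{l'j}v_{l'}|$. The sets $Z_l$ are disjoint, and each row of $L^a$ meets their union at most twice. Summing, we get $c\beta\|v_R\|_1\le C\sqrt{\log n}\,\|v_{L^a}\|_1$. Hence, for large $C_3$,
\begin{equation}\label{mid2}
|w_a|\le C\sqrt{\log n}\,\|v_R\|_1\le\frac{CC_2\log n}{\beta k}\|w\|_1\le\frac{\|w\|_1}{32k}.
\end{equation}

Rescale the last constraint of \eqref{lp} to $s_a=X_{ia}$. Every feasible point has the form $s=(1-w_a/X_{ia})X_i+w$, with $w$ as above. By \eqref{mid1} and \eqref{mid2},
\[
\|s\|_1\ge\|X_i\|_1-8k|w_a|+\|w\|_1-2\|w_{S_i}\|_1\ge\|X_i\|_1+\|w\|_1/4 .
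\]
So $X_i$ is the unique solution.

\subsection{Denser matrices: $\theta n\ge\log^{14}n$}\label{top}
Here again $n\le p\le2n$. Put $\kappa=k^{-1}\log n$, and let $t\ge32$ be a constant integer chosen below.

\begin{algo}[Intersecting and decoding]\label{inter}\hfill
\begin{enumerate}
\item For each $T\subset[p]$ of size $t$, each $\sigma\in\{\pm1\}^T$, and each $\tau\in[1/k,\kappa]$ such that $k\tau$ is a power of two, find a maximizer over $V$, if there is one, of
\[
f(s):=\ip\sigma{s_T}-\sum_{j=1}^p\psi(s_j),\qquad\psi(x):=\tau|x|+\kappa(|x|-1)_+ .
\]
\item For each ordered pair $s,s'$ of these maximizers, let $y$ equal $s$ on $\supp s'$ and zero elsewhere. Add to the list a vector of $V$ closest to $y$ in $l_1$.
\end{enumerate}
\end{algo}

Both steps consist of polynomially many linear programs. The second is $l_1$ decoding, as in \cite{CT}.

For the analysis, choose $q$ with $\P(|\xi|\ge q)\ge3k^{-1}\log n\ge\P(|\xi|>q)$. Then $1/4\le q\le C\sqrt{\log n}$. Whp every row $i$ has at least $4t$ entries of modulus at least $q$. Divide the first $4t$ of their positions into consecutive sets $T_1,\dots,T_4$ of size $t$. We call these the \emph{test sets} of row $i$, and give them the signs $\sigma_a=\sgn X_{ia}$.

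For a test set $T$, let $E(T)$ consist of row $i$ and all rows that either meet $T$ at least twice or have an entry of modulus greater than $q$ there. Given row $i$, the other rows belong to $E(T)$ independently, each with probability at most
\[
3t\log n/p+t^2\theta^2\le4t\log n/n.
\]
So it is likely that $|E(T)|=O(\log n)$. The four sets $E(T_1),\dots,E(T_4)$ are conditionally independent. With probability $1-O(n^{-2}\log^4n)$, one of the pairs $E(T_1),E(T_2)$ and $E(T_3),E(T_4)$ intersects only in $i$. Whp this holds for all $i$.

We need two further properties. Put $\eta=\log^{-4}n$.

\medskip\noindent
\textbf{(P2)} If $w$ is spanned by rows other than $l$, then $\|w_{S_l}\|_1\le\eta\|w\|_1$.

\smallskip\noindent
\textbf{(P3)} If $T$ is a test set and $w$ is spanned by rows outside $E(T)$, then
$|\ip\sigma{w_T}|\le C_4q\sqrt t\,\|w\|_1/k$, where $C_4$ does not depend on $t$.
\medskip

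When $p\ge(1+\eps)n$, both follow from \eqref{dual}. For (P2), let $b=\sum_{a\in S_l}\sgn(w_a)x_a$, with its $l$th coordinate replaced by zero. Two rows share at most $\log n$ columns, so $\|b\|_\infty\le C\log^{3/2}n$ and $\|b\|_2^2\le Ck^2\log n$. Thus $N^*(b)=o(\eta)$. For (P3), let $b=\sum_{a\in T}\sigma_ax_a$, with its coordinates in $E(T)$ replaced by zero. Then $\|b\|_\infty\le q$ and $\|b\|_2^2\le Ctk$. Since $p^{-1/2}\le2K/k$, we get $N^*(b)\le Cq\sqrt t/k$.

Now fix $t\ge(16C_4)^2$, and consider a value of $\tau$ with $tq/(8k)\le\tau\le tq/(4k)$. The algorithm tries such a value.

\begin{lemma}\label{exact}
Assume (P2), (P3) and the events above. For a test set $T$ of row $i$, the function $f$ attains its maximum. Every maximizer has the form $\sum_{l\in E(T)}v_lX_l$ with $v_i\ne0$.
\end{lemma}

\begin{proof}
Write $E=E(T)$ and $U=\bigcup_{l\in E}S_l$. Let $s$ be spanned by the rows in $E$, and let $w\ne0$ be spanned by the others. By (P2), $\|w_U\|_1\le|E|\eta\|w\|_1$. The function $\psi$ is $2\kappa$-Lipschitz and at least $\tau|x|$, and $s$ vanishes outside $U$. So (P3) gives
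\[
f(s+w)-f(s)\le\frac\tau2\|w\|_1+2\kappa\|w_U\|_1-\tau\big(\|w\|_1-\|w_U\|_1\big)<0,
\]
because $\kappa|E|\eta=o(\tau)$. We may therefore restrict $f$ to vectors $s=\sum_{l\in E}v_lX_l$.

The entries that a row of $E$ has in the supports of the other rows of $E$ have total modulus $O(\log^{5/2}n)$. Hence $\|s\|_1\ge k\|v\|_1/4$, and
\[
f(s)\le Ct\sqrt{\log n}\,\|v\|_1-\kappa(\|s\|_1-p)\le\kappa p-\tfrac18\|v\|_1\log n .
\]
So the maximum is attained. If $v_i=0$, then for small $u>0$,
\[
f(s+uX_i)-f(s)\ge u\big(tq-\tau\|X_i\|_1-O(\kappa\log^{5/2}n)\big)\ge u\big(tq/2-o(1)\big)>0 .
\]
Thus a maximizer has $v_i\ne0$.
\end{proof}

Take maximizers $s,s'$ for two test sets of row $i$ whose sets $E,E'$ intersect only in $i$. Let $F$ be the set of columns met by at least two rows of $E\cup E'$, so that $|F|=O(\log^3n)$. By Lemma \ref{exact}, the vector $y$ of step (2) agrees with $v_iX_i$ outside $F$.

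We claim that $\|w\|_\infty\le3\eta\|w\|_1$ for every $w\in V$. Let $a\in S_l$, and write $w=uX_l+w'$, with $w'$ spanned by the other rows. Comparing $w$ and $w'$ outside $S_l$, (P2) gives $\|w'\|_1\le2\|w\|_1$. Therefore $|u|\|X_l\|_1\le3\|w\|_1$, and
\[
|w_a|\le Ck^{-1}\sqrt{\log n}\,\|w\|_1+2\eta\|w\|_1\le3\eta\|w\|_1 .
\]
This proves the claim. In particular $\|w_F\|_1<\|w_{F^c}\|_1$ for every nonzero $w\in V$, and so
\[
\|y-v_iX_i-w\|_1\ge\|y-v_iX_i\|_1-\|w_F\|_1+\|w_{F^c}\|_1>\|y-v_iX_i\|_1 .
\]
Step (2) therefore puts $v_iX_i$ on the list. Together with Lemma \ref{greedy} and the two preceding subsections, this proves Theorem \ref{main}. \qed

\section{Nearly square data and Theorem \ref{square}}\label{secsquare}

By Theorem \ref{main}, we may assume $m\le n/2$. We have $k\ge C_1\log n$ and $m\ge ck^2\log^9n$. It suffices to verify the following.
\begin{itemize}
\item The first $n+\lfloor m/2\rfloor$ columns have rank $n$. Then Lemmas \ref{dense} and \ref{greedy} apply with $d=\lceil6k\rceil$.
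\item If $\theta n<\log^{14}n$, then (P1) holds.
\item If $\theta n\ge\log^{14}n$, then (P2) and (P3) hold.
\end{itemize}
The proofs below use the hypotheses only up to constant factors. We may thus apply each lemma to a submatrix obtained by deleting $o(m)$ rows and at most $m/2+o(m)$ columns, provided that its entries are still unexposed.

\subsection{The kernel is flat}

\begin{lemma}\label{flat}
Let $P$ be the orthogonal projection onto $\ker X$, and let $d\ge m$ be its rank. It is likely that $P_{jj}\le Cd/p$ for all $j$.
\end{lemma}

\begin{proof}
Expose column $j$, and let $S=\{l:|X_{lj}|\ge1/4\}$. We may assume $ck\le|S|\le2k$. Expose the rows outside $S$, and let $P'$ project onto their common kernel. Its rank $d'$ satisfies $m\le d'\le d+2k\le2d$.

For $l\in S$, write $X_l=X_{lj}e_j+z_l$ and $y_l=\sgn(X_{lj})P'z_l$. The vectors $y_l$ are independent and centered, with covariance at most $B^2\theta P'$. Put $a=4B^2\theta d'$. Examine the $y_l$ in turn, and let $y$ be the sum of those accepted so far. Accept $y_l$ if
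\[
\|y_l\|_2^2\le a\qquad\text{and}\qquad\ip y{y_l}\le a.
\]
After $g$ acceptances, $\|y\|_2^2\le3ag$. The first test fails with conditional probability at most $1/4$, by Markov's inequality. The second fails with conditional probability at most $3g/(4d')\le1/4$, by Chebyshev's inequality. So it is likely that $g\ge|S|/4$ at the end.

Since $PX_l=0$ and $PP'=P$, we have $Py_l=-|X_{lj}|Pe_j$. Summing over the accepted rows gives $(g/4)\|Pe_j\|_2\le\|y\|_2$. Hence $P_{jj}\le48a/g\le Cd/p$.
\end{proof}

We will often use the following consequence. If a projection satisfies $P_{jj}\le C\lambda$ for all $j$, then
\begin{equation}\label{ward}
\|Pe_j\|_\infty\le C\lambda,\qquad\|Pe_j\|_2^2\le C\lambda,\qquad\|Pe_j\|_1\le C\sqrt{p\lambda}.
\end{equation}

\subsection{The case $\theta n<\log^{14}n$}
Here $m\ge n^\delta$, and we may assume $\delta<1$.

\begin{lemma}\label{local}
Let $L$ be a fixed set of at most $\log^{50}n$ rows. It is likely that $k\|v_L\|_1\le C\|X^Tv\|_1$ for all $v$.
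\end{lemma}

\begin{proof}
Expose the other rows. Let $P$, of rank $d\ge m$, project onto their common kernel, and put $Q=(p/d)P$. By Lemma \ref{flat} and \eqref{ward}, we may assume $|Q_{aj}|\le C$ and $\sum_a|Q_{aj}|\le Cp/\sqrt d$. The set $U=\bigcup_{l\in L}S_l$ contains each column independently, with probability at most $|L|\theta$. It is likely that $|U|\le2k|L|$ and
\begin{equation}\label{three}
\max_j\sum_{a\in U}|Q_{aj}|\le C,\qquad\sum_{a\ne a'\in U}|Q_{aa'}|\le C,\qquad\sum_{l\in L}|S_l|-|U|\le C .
\end{equation}
Each bound follows from \eqref{cher}. In the first, each sum has mean at most $C|L|k/\sqrt d\le n^{-\delta/3}$. For the second, expose the columns in order. The increments are bounded by the first estimate, and their conditional means total at most $C|U||L|k/\sqrt d\le n^{-\delta/3}$. For the third, expose the entries row by row and count those that fall in a column already met. The conditional means total at most $|L|\theta|U|\le n^{-1/2}$.

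Also, $\sum_aQ_{aa}|X_{la}|$ has mean $k$, and is likely to be at least $k/2$ for all $l\in L$.

Given $v$, put $y=\sum_{l\in L}\sgn(v_l)\sgn(X_l)$ and $u=Qy$. By \eqref{three}, both vectors have bounded entries. Moreover, for each $l\in L$ with $v_l\ne0$,
\[
\sgn(v_l)\ip{X_l}u\ge\sum_aQ_{aa}|X_{la}|-C\sqrt{\log n}\ge k/4 .
\]
The other rows are orthogonal to $u$. So $k\|v_L\|_1/4\le\ip u{X^Tv}\le C\|X^Tv\|_1$.
\end{proof}

Applied to single rows of the first $n+\lfloor m/2\rfloor$ columns, the lemma gives the rank condition.

To get (P1) for $L_i$, expose row $i$ and the columns in $S_i$, and delete them. For $L^a$, expose column $a$, the rows that meet it, and all columns met by these rows, and delete them. In each case the set in (P1) is now fixed, with at most $8k^3$ elements, and the remaining entries are unexposed. The deleted rows vanish on the remaining columns. So the image of $v$ under the transposed submatrix is a restriction of $X^Tv$, and Lemma \ref{local} gives (P1).

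\subsection{The case $\theta n\ge\log^{14}n$}
We now need the off-diagonal entries of the projection as well.

\begin{lemma}\label{gram}
Let $P$ be a fixed projection of rank $d\ge m/4$ with $P_{aa}\le C\lambda$ for all $a$, where $\lambda=d/p$. Let $M$ consist of at most $2k$ independent rows, distributed as those of $X$. It is likely that all eigenvalues of $\Gamma=MPM^T$ are at least $k\lambda/2$, and that $\|MPe_a\|_2\le C\lambda\log^{3/2}n$ for all $a$.
\end{lemma}

\begin{proof}
Note that $\theta=k\lambda/d$. By \eqref{bern} and \eqref{ward}, it is likely that all sums $\sum_{a'}P_{aa'}M_{la'}$, and all their initial segments, have modulus at most $C\lambda\log n$. Also $\E\|MPe_a\|_2^2\le Ck\theta\lambda\le\lambda^2$. So \eqref{cher} gives the second claim.

For the diagonal of $\Gamma$, write
\[
\Gamma_{ll}=\sum_aP_{aa}M_{la}^2+2\sum_aM_{la}\sum_{a'<a}P_{aa'}M_{la'} .
\]
By Bernstein's inequality, the first sum is likely to be $k\lambda\E\xi^2+O(\lambda\sqrt{k\log n})$. By the martingale form of \eqref{bern}, with the inner sums truncated, the second is likely to be $O(\lambda\sqrt k\log^{3/2}n)$. Thus $\Gamma_{ll}=(1+o(1))k\lambda\E\xi^2$.

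Now condition on row $l$. The vector $y=PM_l$ has $\|y\|_\infty\le C\lambda\log n$ and $\|y\|_2^2\le Ck\lambda$. The variables $|\Gamma_{ll'}|=|\ip{M_{l'}}y|$, for $l'\ne l$, are independent. Each has mean at most $Ck\lambda/\sqrt d$, and by \eqref{bern} is likely to be at most $C\lambda\log^2n$. By \eqref{cher}, their sum is likely to be at most
\[
C\big(k^2\lambda/\sqrt d+\lambda\log^3n\big)=o(k\lambda).
\]
Gershgorin's theorem completes the proof.
\end{proof}

\begin{lemma}\label{law}
Let $P$ project onto $\ker X$, and put $\lambda=m/p$. It is likely that $X$ has rank $n$ and that
\[
c\lambda\le P_{jj}\le C\lambda,\qquad|P_{aj}|\le C\lambda\log^{-11/2}n\quad(a\ne j).
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{flat} to all rows but one, and Lemma \ref{gram} to the remaining row. It follows that this row is not in the span of the others. Thus $X$ has rank $n$, and Lemma \ref{flat} gives $P_{jj}\le C\lambda$.

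Expose column $j$. Let $S$ be its support and $z\in\R^S$ its nonzero part, so that $|S|\le2k$ and $\|z\|_2^2\le Ck$. Delete column $j$. Let $M$ consist of the rows in $S$, and let $\bar P$ project onto the common kernel of the other rows. The rank of $\bar P$ is $(1+o(1))m$, and the two preceding lemmas apply to $\Gamma=M\bar PM^T$.

The vector $Pe_j/P_{jj}$ is the shortest vector in $\ker X$ with $j$th coordinate $1$. Its other coordinates therefore form the vector $-\bar PM^T\Gamma^{-1}z$. Consequently
\[
\frac1{P_{jj}}=1+z^T\Gamma^{-1}z\le\frac C\lambda,\qquad
\frac{|P_{aj}|}{P_{jj}}\le\|M\bar Pe_a\|_2\|\Gamma^{-1}z\|_2\le\frac{C\log^{3/2}n}{\sqrt k}.\qedhere
\]
\end{proof}

Applied to the first $n+\lfloor m/2\rfloor$ columns, this gives the rank condition.

For (P2), let $P$ project onto the common kernel of the rows other than $l$. It is independent of $S_l$. If $w$ is spanned by those rows, then $Pw=0$, so $w_a=-\sum_{j\ne a}P_{aj}w_j/P_{aa}$. Hence
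\[
\|w_{S_l}\|_1\le\|w\|_1\max_j\sum_{a\in S_l\setminus\{j\}}\frac{|P_{aj}|}{P_{aa}} .
\]
By Lemma \ref{law} and \eqref{ward}, each sum on the right has mean at most $Ck/\sqrt m$ and terms at most $C\log^{-11/2}n$. By \eqref{cher}, it is likely to be $O(\log^{-9/2}n)$. This proves (P2).

For (P3) we use a dual certificate with random signs, as in \cite{Tr,CP}, and the following result.

\begin{theorem}[Chr\'etien and Darses {\cite[Theorem 3.1]{CD}}, with $r=1/2$]\label{cd}
Let $\alpha\ge1$. Let $H$ be a full-rank matrix with $p$ unit columns, whose pairwise inner products have modulus at most $1/(4(1+\alpha)\log p)$. Let $U$ be a uniformly random set of $s$ columns, where
\[
s\le\frac p{16(1+\alpha)e^2\|H\|^2\log p}.
\]
Then $\P(\|H_U^TH_U-I\|\ge1/2)\le216p^{-\alpha}$.
\end{theorem}

\begin{lemma}\label{cert}
Let $b\in\R^n$ be fixed, with support $L$ of size at most $k\log n$. It is likely that there is $u\in\R^p$ with $Xu=b$ and $\|u\|_\infty\le C\|b\|_\infty/k$.
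\end{lemma}

\begin{proof}
Expose the rows outside $L$, and let $P$ project onto their common kernel. We may assume that $P$ satisfies the bounds of Lemma \ref{law}. Next expose the supports of the rows in $L$, and let $U$ be their union. It is likely that $|U|\le2k|L|\le Cm\log^{-8}n$. Given its size, $U$ is uniform.

Apply Theorem \ref{cd} to the vectors $Pe_a/\sqrt{P_{aa}}$, written in an orthonormal basis of the range of $P$. Here $\|H\|^2\le C/\lambda$. So it is likely that $\|P_{UU}^{-1}\|\le C/\lambda$. By \eqref{cher}, it is also likely that, for all $j$,
\[
\sum_{a\in U\setminus\{j\}}P_{aj}^2\le C\big(|L|\theta\lambda+\lambda^2\log^{-10}n\big)\le C\lambda^2\log^{-8}n .
\]
Thus
\begin{equation}\label{coef}
\|P_{UU}^{-1}P_{Uj}\|_2\le C\log^{-4}n\qquad(j\notin U).
\end{equation}

Since $|L|\theta=o(1)$, it is likely that each row $l\in L$ meets at least $k/2$ columns that no other row of $L$ meets. Group these columns into disjoint pairs, leaving out at most one. Expose the unordered pair of values of $X_l$ on each pair. Call a pair \emph{active} if one value is at least $1/4$ and the other is at most $-1/4$. It is likely that every row in $L$ has at least $ck$ active pairs. Let $G_l$ be their union, and define $y\in\R^U$ by
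\[
y_a=\frac{b_l\sgn(X_{la})}{\sum_{a'\in G_l}|X_{la'}|}\quad(a\in G_l),\qquad y_a=0\quad\text{otherwise}.
\]
Then $\|y\|_\infty\le C\|b\|_\infty/k$.

Let $u=P_{[p],U}P_{UU}^{-1}y$. This vector agrees with $y$ on $U$ and is orthogonal to the rows outside $L$. So $Xu=b$. The denominators in the definition of $y$ are already known, while the orders of the values within the active pairs are independent and uniform. Hence, for $j\notin U$, the coordinate $u_j=\ip{P_{UU}^{-1}P_{Uj}}y$ is a Rademacher sum. By \eqref{coef} and Hoeffding's inequality, it is likely to be $o(\|b\|_\infty/k)$.
\end{proof}

Now let $T$ be a test set of row $i$. Expose row $i$ and the columns in $T$. Delete these columns and the rows in $E(T)$. On the remaining rows, $b=\sum_{a\in T}\sigma_ax_a$ is fixed, with $\|b\|_0\le2tk$ and $\|b\|_\infty\le q$. Apply Lemma \ref{cert} to the remaining matrix. If $w=X^Tv$ and $v$ vanishes on $E(T)$, then
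\[
|\ip\sigma{w_T}|=|\ip bv|=|\ip u{w_{T^c}}|\le Cq\|w\|_1/k ,
\]
where $C$ does not depend on $t$. This proves (P3), and with it Theorem \ref{square}. \qed

\section{Proof of Theorem \ref{lower}}\label{seclower}

Let $A$ have independent standard Gaussian entries. Suppose that $z^TX=0$ for some $z\ne0$, and choose $j$ with $z_j\ne0$. The restriction of $A$ to $z^\perp$ determines $Y$. Given $X$ and this restriction, the $j$th column of $A$ has a density in $\R^n$. So any estimator fails almost surely whenever $X$ has rank less than $n$.

This covers $p<n$. If $p\ge n$ and $k-\log n\to-\infty$, then $\theta\le\log n/n$ and $n(1-\theta)^p\to\infty$. So whp $X$ has a zero row, and the same argument applies.

Now let $\xi$ be Rademacher. Additional samples can only help. We may therefore assume that $p\ge n$ and $k=\log n+2\log\log n-\omega$, where $\omega\to\infty$ and $\omega\le\log\log n$. Split $[n]$ into two halves $I_1,I_2$, and take
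\[
A=\begin{pmatrix}I&M\\0&I\end{pmatrix},
\]
where the entries of $M$ are independent and uniform in $\{-n^3,\dots,n^3\}$. Different choices of $M$ give different dictionaries, even up to order and scale.

The number of rows in $I_2$ with exactly two nonzero entries is binomial, with mean $(1+o(1))e^\omega/4$. Whp this number tends to infinity, and the supports of these rows are disjoint. Call $(l,i)$ a \emph{switch} if $i$ is such a row, $l\in I_1$, and row $l$ meets exactly one of the two columns in $S_i$. Given the rows in $I_2$, each candidate pair is a switch independently, with probability $2\theta(1-\theta)\ge1/(Kn)$. So the number $\nu$ of switches tends to infinity in probability.

At a switch, choose $u\in\{\pm1\}$ so that $X_l-uX_i$ vanishes in the column where the two rows overlap. Replace $X_l$ by $X_l-uX_i$, and $M_{li}$ by $M_{li}+u$. This leaves $Y$ unchanged. It moves one nonzero entry of $X_l$ to the other column of $S_i$, where it is again $\pm1$. So it preserves both the probability of $X$ and the set of switches.

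These operations are commuting involutions. Each orbit consists of $2^\nu$ pairs $(X,M)$, with the same $Y$ and distinct $M$. Whp no entry of $M$ equals $\pm n^3$, and then all pairs in its orbit are equally probable. Every estimator therefore succeeds with probability at most $\E2^{-\nu}+o(1)=o(1)$. \qed

\section{Concluding remarks}

The degree of the polynomial bounding the running time depends on $B,K,\eps$ and $\delta$, and we have made no attempt to keep it small. The term $2\log\log n$ is shown to be necessary for Rademacher coefficients, and hence for the model as a whole, but not for each individual law.

We do not know whether the excess $(\theta n)^2$ in Theorem \ref{square} is needed by efficient algorithms. That theorem also leaves out the strip $\log n\le\theta n\le C\log n$, where we have only the bound of Theorem \ref{main}.

\end{document}
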